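\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The condensation wave in Kingman's model]
{The condensation wave in Kingman's model\\ of selection and mutation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dereich and M\"orters proved that the condensate in Kingman's model builds up as a
gamma-shaped wave. We give a short, self-contained proof of their theorem. It rests on
one identity for the moments of the fitness distribution in generation~$n$. At order
zero the identity determines the mass of the wave, and at orders proportional to~$n$ it
gives the Laplace transform of the gamma law. The same argument shows that, under a
doubling condition on the mutant distribution, no other limiting shape is possible.
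\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Kingman's `house of cards' model~\cite{K78} follows a large population in which
individuals reproduce in proportion to their fitness, while a mutant receives a new
fitness unrelated to that of its parent. If mutations are rare enough, a positive
fraction of the population accumulates at the largest possible fitness. Dereich and
M\"orters~\cite{DM13} found the profile of this fraction at large finite times, and the
aim of this note is to prove their result more simply. The proof is in Section~2, and
Section~3 compares it with earlier arguments.
\medskip

The model is specified by a mutation probability $0<\beta<1$ and two probability
measures on $[0,1]$, the mutant distribution~$q$ and the initial distribution~$p_0$.
Both have positive mean. The fitness distributions of the later generations are given by
\begin{equation}\label{rec}
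p_{n+1}(dy)=\frac{1-\beta}{w_n}\,y\,p_n(dy)+\beta\,q(dy),
\qquad\text{where } w_n=\int y\,p_n(dy).
\end{equation}
For real $s\ge0$ we write $m_s=\int y^s\,p_0(dy)$ and $\mu_s=\int y^s\,q(dy)$, with
$m_0=\mu_0=1$. As in~\cite{DM13}, the standing assumptions are
\begin{equation}\label{ass}
\lim_{n\to\infty}\frac{m_n}{\mu_n}=0
\qquad\text{and}\qquad
\gamma:=1-\beta\int\frac{q(dy)}{1-y}>0.
\end{equation}
The first says that high fitness is rarer in the initial population than among mutants.
The second puts the model in the \emph{condensation} phase, where Kingman showed that
$p_n$ converges weakly to $\beta\,q(dy)/(1-y)+\gamma\,\delta_1(dy)$; see also~\cite{H24}.
We shall not use this convergence. The theorem describes how the atom at~$1$ is formed.

\begin{theorem}[Dereich and M\"orters~\cite{DM13}]\label{main}
Assume~\eqref{ass} and that, for some $\alpha>1$,
\begin{equation}\label{tail}
q(1-h,1)\sim h^\alpha\qquad\text{as } h\downarrow0.
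\end{equation}
Then, for every $x>0$,
\begin{equation}\label{wave}
\lim_{n\to\infty}p_n\Big(1-\frac xn,1\Big)
=\frac{\gamma}{\Gamma(\alpha)}\int_0^x z^{\alpha-1}e^{-z}\,dz.
\end{equation}
\end{theorem}

The idea is to observe $p_n$ through the test functions $y^{tn}$, $t>0$. Their integrals
turn out to behave like $\gamma\,\mu_{(1+t)n}/\mu_n$. This tends to
$\gamma\,(1+t)^{-\alpha}$, which is the Laplace transform of the measure on the right
of~\eqref{wave}.
\medskip

Besides dominated convergence, we use only the continuity theorem for Laplace
transforms~\cite[XIII.1, Theorem~2a]{F71}: if $\nu_n,\nu$ are finite measures on
$[0,\infty)$ and $\int e^{-tz}\,\nu_n(dz)\to\int e^{-tz}\,\nu(dz)$ for all $t>0$, then
$\nu_n[0,z]\to\nu[0,z]$ whenever $\nu\{z\}=0$.

\section{Proof of Theorem~\ref{main}}

By~\eqref{ass} we have $q\{1\}=0$ and $\beta\sum_{r\ge0}\mu_r=1-\gamma$.
By~\eqref{tail}, as $s\to\infty$,
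\begin{equation}\label{mom}
s^\alpha\mu_s=\int_0^\infty s^\alpha\,q(e^{-z/s},1)\,e^{-z}\,dz
\longrightarrow\int_0^\infty z^\alpha e^{-z}\,dz=\Gamma(\alpha+1),
\end{equation}
the integrand being at most a constant times $z^\alpha e^{-z}$. It follows that, for
every summable sequence $(a_k)$ and every $0<\theta<1$,
\begin{equation}\label{dom}
\lim_{s\to\infty}\;\sum_{k\le\theta s}a_k\,\frac{\mu_{s-k}}{\mu_s}=\sum_k a_k,
\end{equation}
and likewise for the sum over $k<\theta s$. This is again dominated convergence: each
ratio $\mu_{s-k}/\mu_s$ tends to one, and all of them are at most
$\mu_{(1-\theta)s}/\mu_s$, which is bounded.
\medskip

Following Kingman, we make the recursion linear. Put $v_0=1$ and
$v_{n+1}=v_nw_n/(1-\beta)>0$. Then~\eqref{rec} reads
$v_{n+1}\,p_{n+1}(dy)=y\,v_n\,p_n(dy)+\beta v_{n+1}\,q(dy)$, and induction on~$n$ gives
\begin{equation}\label{id}
v_n\int y^{s-n}\,p_n(dy)=m_s+\beta\sum_{k=1}^n v_k\,\mu_{s-k}
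\qquad\text{for all real } s\ge n.
\end{equation}
We apply this identity first with $s=n$ and then with $s=(1+t)n$.

\begin{lemma}\label{lem}
The sum $V=\sum_{k\ge1}v_k$ is finite, and $v_n/\mu_n\to c:=\beta V/\gamma$.
\end{lemma}

\begin{proof}
For $s=n$ the identity is
\begin{equation}\label{ren}
v_n=m_n+\beta\sum_{k=1}^n v_k\,\mu_{n-k}.
\end{equation}
Summing it gives $\sum_{n=1}^N v_n\le\sum_{n\ge1}m_n+(1-\gamma)\sum_{k=1}^N v_k$ for
all~$N$. Hence $\gamma V\le\sum_{n\ge1}m_n$, which is finite since $m_n=o(\mu_n)$.

Let $e_n=v_n/\mu_n-c$. Divide~\eqref{ren} by $\mu_n$, and write $k=n-r$ in the terms
with $k>n/2$:
\[
c+e_n=\frac{m_n}{\mu_n}
+\beta\sum_{1\le k\le n/2}v_k\,\frac{\mu_{n-k}}{\mu_n}
+\sum_{0\le r<n/2}\Big[\beta\mu_r\,\frac{\mu_{n-r}}{\mu_n}\Big]\,(c+e_{n-r}).
\]
The first term on the right tends to zero. By~\eqref{dom}, the second tends to
$\beta V=\gamma c$, and the sum of the weights in square brackets tends to $1-\gamma$.
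So the constants cancel in the limit, and for large~$n$,
\[
|e_n|\le o(1)+\big(1-\tfrac\gamma2\big)\max_{n/2<k\le n}|e_k|.
\]
At the indices $n$ where $|e_n|=\max_{k\le n}|e_k|$ this says
$\frac\gamma2|e_n|\le o(1)$, so $(e_n)$ is bounded. The finite number $L=\limsup|e_n|$
then satisfies $L\le(1-\frac\gamma2)L$, and thus $L=0$.
\end{proof}

Now fix $t>0$ and take $s=(1+t)n$ in~\eqref{id}. We have
$\mu_s/\mu_n\to(1+t)^{-\alpha}$ by~\eqref{mom}, and hence $m_s\le m_n=o(\mu_s)$.
Lemma~\ref{lem} and~\eqref{dom}, with $\theta=1/(1+t)$, give
\begin{equation}\label{lap}
\int y^{tn}\,p_n(dy)\;\sim\;\frac{\beta V\mu_s}{v_n}
\;\sim\;\gamma\,\frac{\mu_{(1+t)n}}{\mu_n}
\;\longrightarrow\;\frac{\gamma}{(1+t)^{\alpha}}.
\end{equation}
On the left is the Laplace transform of the image $\nu_n$ of $p_n|_{(0,1]}$ under
$y\mapsto-n\log y$. On the right is that of
$\nu(dz)=\gamma\,\Gamma(\alpha)^{-1}z^{\alpha-1}e^{-z}\,dz$. Since $\nu$ has no atoms
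and $x_n:=-n\log(1-x/n)\to x$, the continuity theorem yields
\[
p_n\Big(1-\frac xn,1\Big)=\nu_n(0,x_n)\longrightarrow\nu(0,x),
\]
which is~\eqref{wave}.\qed

\section{Discussion}

The linearisation and the renewal equation~\eqref{ren} are due to Kingman~\cite{K78}.
Up to notation, the statement of Lemma~\ref{lem} and the use of the summability
of~$(v_n)$ come from~\cite[Lemma~2]{DM13} and its proof. The two steps that carry the
work in~\cite{DM13} have both been replaced.

\begin{itemize}
\item \emph{The normalisation.} In~\cite{DM13} the convolution is cut into three ranges,
and the middle one is estimated by a Riemann sum. A majorising sequence depending on
three parameters is built by induction, its limit is identified, and the parameters are
removed. The lower bound needs a second argument of this kind. Here there is no middle
range and no parameter to remove, and one inequality gives both bounds.
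\smallskip

\item \emph{The shape.} In~\cite{DM13} the sum representing $p_n$ is cut once more, at
distance $Mn^{1/\alpha}$ from its end. The discarded part is estimated, and truncated
moments of~$q$ are evaluated asymptotically. Here this step is the single
line~\eqref{lap}, which reuses~\eqref{mom} and~\eqref{dom} and needs no new estimate.
\end{itemize}

The one remaining cut has a meaning in the model. After division by~$v_n$, the term
$\beta v_k\mu_{n-k}$ in~\eqref{ren} is the proportion of generation~$n$ whose last
mutation occurred at time~$k$. The times $k\le n/2$ carry the mass~$\gamma$ of the wave,
and the times $k>n/2$ carry the mass $1-\gamma$ of the bulk.
\medskip

Lemma~\ref{lem} belongs to the classical theory of defective renewal equations with
heavy tails; see Chover, Ney and Wainger~\cite{CNW73}. The textbook proof, as
in~\cite[Theorem~A.4]{G07}, expands the renewal sequence in convolution powers, finds
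the asymptotics of each power, and bounds the powers uniformly. We need none of these
steps. The devices used instead are themselves well known. Halving a convolution is
standard for heavy tails, and dividing a Volterra equation by a weight sequence before
taking upper limits is the approach of Appleby, Gy\H{o}ri and Reynolds~\cite{AGR06}. The
contribution of this note is the arrangement in which~\eqref{dom} and~\eqref{id} yield
both the mass and the shape.
\medskip

Betz, Dereich and M\"orters~\cite{BDM18} obtain gamma-shaped condensates for a broad
class of evolution equations, including a continuous-time version of Kingman's model.
They work with densities and take the convergence to the limiting measure as an input.
Their theorem therefore does not contain Theorem~\ref{main}, where time is discrete and
$q$ and $p_0$ may be singular.
\medskip

We end with a by-product that bears on the conjecture in~\cite{DM13} that the gamma
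shape is universal. Within Kingman's model, \eqref{lap} explains this shape: a limit of
the ratios $\mu_{\lambda n}/\mu_n$ can only be a power of~$\lambda$.

\begin{theorem}
Assume~\eqref{ass} and, instead of~\eqref{tail}, only that
$\sup_{s>0}\mu_s/\mu_{2s}<\infty$. Then $p_n(1-x/n,1)$ converges for every $x>0$ if and
only if there is $\alpha\ge1$ such that $\mu_{\lambda s}/\mu_s\to\lambda^{-\alpha}$ as
$s\to\infty$, for all $\lambda>1$. In that case~\eqref{wave} holds.
\end{theorem}

\begin{proof}
The doubling condition makes $\mu_{(1-\theta)s}/\mu_s$ bounded for each $0<\theta<1$,
and it prevents $\mu_s$ from decaying faster than a power of~$s$. By Jensen's inequality,
\begin{equation}\label{shift}
1\ge\mu_{s+k}/\mu_s\ge\mu_s^{k/s}\longrightarrow1\qquad\text{for every fixed } k\ge0.
\end{equation}
Hence~\eqref{dom}, Lemma~\ref{lem} and the two equivalences in~\eqref{lap} hold with the
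same proofs. If $\mu_{\lambda s}/\mu_s\to\lambda^{-\alpha}$, we get~\eqref{wave} as before.

Conversely, suppose that $p_n(1-x/n,1)\to F(x)$ for all $x>0$. Then
$p_n(e^{-z/n},1)\to F(z)$ at every continuity point of the monotone function~$F$. As
$q\{1\}=0$ and $p_0\{1\}=\lim m_n=0$, no $p_n$ has an atom at~$1$. So, for $t>0$,
\[
\int y^{tn}\,p_n(dy)=\int_0^\infty te^{-tz}\,p_n(e^{-z/n},1)\,dz
\longrightarrow\int_0^\infty te^{-tz}F(z)\,dz.
\]
By the equivalences in~\eqref{lap}, the limit $g(\lambda)=\lim\mu_{\lambda n}/\mu_n$
exists for all $\lambda>1$, and by~\eqref{shift} it may be taken along the reals. Thus
$g(\lambda\lambda')=g(\lambda)g(\lambda')$. Since $g$ is positive and nonincreasing,
$g(\lambda)=\lambda^{-\alpha}$ for some~$\alpha\ge0$. Finally, $\sum_j2^j\mu_{2^j}$
converges because $\sum_n\mu_n$ does, and the ratio of its successive terms tends
to~$2^{1-\alpha}$. Therefore $\alpha\ge1$.
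\end{proof}

\end{document}
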